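\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\Y}{\langle Y\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\sech}{sech}
\numberwithin{equation}{section}
\begin{document}

\title[Blow-up for a fourth-order dispersive curve flow]
{Finite-time blow-up for a fourth-order dispersive\\ curve flow on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth finite-energy solutions of the one-dimensional generalized bi-Schr\"odinger flow which blow up in finite time. On the round sphere this flow is the Lakshmanan--Porsezian--Daniel spin chain and the Fukumoto--Moffatt vortex filament model. We prove that it blows up for every non-integrable value of its coefficient near the integrable one, and for values arbitrarily near the coercive range. We also prove that every nonzero value of the coefficient produces blow-up on some compact Riemann surface. The solutions are asymptotically self-similar, and their initial data have compactly supported derivative. They describe a soliton of negative energy which collapses by emitting radiation.
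\end{abstract}

\maketitle

\section{Introduction}
\label{section:introduction}

The subject of this paper is the formation of singularities for
\begin{equation}
u_t=J_u\grad E(u),\qquad u:[0,T)\times\RR\to N,
\label{eq:flow}
\end{equation}
where $(N,J,g)$ is a compact K\"ahler manifold with curvature tensor $\mathrm{Rm}$, and $\grad E$ is the $L^2$-gradient of
$$
E(u)=\int_{\RR}\Bigl\{\frac12|\nabla_xu_x|^2-\frac{\lambda}{2}|u_x|^2
-\frac{\kappa}{4}\,g\bigl(\mathrm{Rm}(u_x,Ju_x)Ju_x,u_x\bigr)\Bigr\}dx
$$
with real constants $\lambda$ and $\kappa$. This is the generalized bi-Schr\"odinger flow of Ding and Wang \cite{DW}. On the unit sphere $\Sp\subset\RR^3$ it reads
\begin{equation}
u_t=u\wedge\bigl\{u_{xxxx}+\lambda u_{xx}+(\kappa+2)(|u_x|^2u_x)_x\bigr\},
\label{eq:sphere}
\end{equation}
and the Hasimoto transformation turns \eqref{eq:sphere} into
\begin{align}
q_t&=i\Bigl\{q_{xxxx}+\lambda q_{xx}+\frac{\lambda}{2}|q|^2q+\mathcal N(q)\Bigr\},
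\label{eq:4nls}\\
\mathcal N(q)&=(2\kappa+1)|q|^2q_{xx}+\kappa q^2\bar q_{xx}
+\Bigl(2\kappa+\frac12\Bigr)\bar qq_x^2+(4\kappa-1)q|q_x|^2+\frac{3\kappa}{4}|q|^4q.
\nonumber
\end{align}

These equations are known to be solvable for a short time. Whether large solutions exist for all time is a question left open in \cite{O24a,O24b}. On $\Sp$, conservation laws give an a priori bound in two cases. One is the completely integrable case $\kappa=1/2$. The other is the coercive case $\kappa\leqslant0$, $\lambda<0$.

Our goal is to show that solutions blow up in finite time arbitrarily close to both cases. On $\Sp$ this happens for all $\kappa\ne1/2$ near $1/2$ and for a sequence $\kappa\downarrow0$, whatever $\lambda$ is (Theorem~\ref{theorem:sphere}). If the metric of the target may vary, it happens for all $\kappa\neq0$ and all $\lambda$ (Theorem~\ref{theorem:surface}). To our knowledge, these are the first finite-time blow-up results for \eqref{eq:flow}--\eqref{eq:4nls}.

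Some questions remain. On the round sphere we do not decide all positive values $\kappa\ne1/2$. The stability that we prove for the singularity is only of finite codimension, and closed curves are not treated.

Section~\ref{section:background} recalls the origin of the equations. Section~\ref{section:results} states the theorems and compares them with earlier work, and Section~\ref{section:idea} explains the mechanism. Self-similar profiles are constructed in Sections~\ref{section:profile}--\ref{section:matching}, and blow-up solutions are obtained from them in Section~\ref{section:blowup}. Section~\ref{section:proof} completes the proofs.

\section*{Notation}

The letters $C$ and $c$ denote positive constants which may change from line to line. We write $H^s=H^s(\RR;\CC)$, $H^\infty=\bigcap_sH^s$ and $\Y=1+|Y|$. Derivatives of nonlinear maps between spaces of complex-valued functions are real-linear.

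\section{Background of \eqref{eq:flow}}
\label{section:background}

First, \eqref{eq:sphere} is the continuum limit of the Heisenberg spin chain with biquadratic exchange interaction. It was derived by Lakshmanan, Porsezian and Daniel \cite{LPD,PDL}, who also found \eqref{eq:4nls} and singled out the integrable case.

Second, \eqref{eq:sphere} governs the unit tangent vector of a vortex filament in the model of Fukumoto and Moffatt \cite{F,FM}. This model corrects the localized induction approximation for the deformation of the vortex core. The curvature of the filament is $|u_x|=|q|$.

Third, Ding and Wang \cite{DW} introduced \eqref{eq:flow} with three coefficients $\alpha$, $\beta\ne0$ and $\gamma$. After rescaling time, these correspond to $\lambda=-\alpha/\beta$ and $\kappa=-4\gamma/\beta$. For complex Grassmannians they reduced the flow to a matrix equation with nonlocal terms. In the compact case, that equation reduces to \eqref{eq:4nls} when the only nonzero entry of the matrix is $q/2$. Other targets are treated in \cite{DZ,O24a}.

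\section{Main theorems}
\label{section:results}

Let $N$ be a compact Riemann surface. A Hasimoto transform of $u$ is the complex coordinate $q$ of $u_x$ in an orthonormal frame $(e,Je)$ along $u$ which is parallel in $x$. We say that $(N,\kappa)$ has property (B) if the following holds.

\begin{enumerate}
\item[(B)] There are $b>0$ and a nonzero even function $Q\in H^\infty$ with the following property. For every $\lambda\in\RR$, \eqref{eq:flow} has a smooth solution $u$ on some finite interval $[0,T)$, with a Hasimoto transform $q\in C([0,T);H^\infty)$, such that $q(0,\cdot)\in C_c^\infty(\RR)$ and
$$
\lim_{t\uparrow T}\bigl\|\ell(t)^{1+i/b}q(t,\ell(t)\,\cdot\,)-Q\bigr\|_{H^4}=0,
\qquad \ell(t)=\{4b(T-t)\}^{1/4}.
$$
\end{enumerate}
For such a solution, both $\|u_x(t)\|_{L^\infty}$ and $\|u_x(t)\|_{L^2}^2$ diverge like $(T-t)^{-1/4}$.

\begin{theorem}
\label{theorem:sphere}
Let $N=\Sp$ be the unit sphere.
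\begin{enumerate}
\item[(i)] There is $\ep_0>0$ such that \textup{(B)} holds whenever $0<|\kappa-1/2|<\ep_0$, with
\begin{equation}
b=\frac{\pi^2}{\cosh^2(\pi/2)}\Bigl(\kappa-\frac12\Bigr)^2(1+o(1))
\qquad(\kappa\to1/2).
\label{eq:law}
\end{equation}
\item[(ii)] Property \textup{(B)} holds for a sequence of positive values of $\kappa$ tending to $0$.
\end{enumerate}
\end{theorem}

\begin{theorem}
\label{theorem:surface}
Let $\kappa\in\RR$.
\begin{enumerate}
\item[(i)] Property \textup{(B)} holds on some compact Riemann surface if and only if $\kappa\ne0$. The surface can be taken to be the two-sphere with a smooth metric arbitrarily $C^0$-close to the round one.
\item[(ii)] Property \textup{(B)} holds on some compact Riemann surface of nonnegative curvature if and only if $\kappa>0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem~\ref{theorem:sphere} gives a smooth filament, initially straight outside a compact arc, whose curvature becomes infinite in finite time. It also gives blow-up, for the same values of $\kappa$, on every Hermitian symmetric space of compact type, including the Grassmannians of \cite{DW}. Indeed, such a space contains a totally geodesic holomorphic round sphere \cite{Wolf}. Since $\nabla\mathrm{Rm}=0$, the equation involves only $\nabla$, $J$ and $\mathrm{Rm}$. It therefore restricts to this sphere, and it is unchanged when the metric is multiplied by a constant.
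\end{remark}

We now place these results among earlier ones.

First, local well-posedness of \eqref{eq:4nls} on $\RR$ is known in $H^s$ for $s\geqslant1/2$, by work of Segata \cite{S03}, Huo and Jia \cite{HJ}, and Hirayama, Ikeda and Tanaka \cite{HIT}. Onodera \cite{O24b} proved it in $H^m$, $m\geqslant4$, for a class of systems containing \eqref{eq:4nls} and the matrix equation of \cite{DW}. For fourth-order curve flows see \cite{CO,O19}, and for the torus see \cite{S12,Kato,O26}. The large-data global results that we know of use conservation of $\|q\|_{L^2}$; see \cite{Kato} and the references there. Within the family \eqref{eq:4nls}, this conservation law holds only for $\kappa=1/2$. Theorem~\ref{theorem:sphere} shows that global existence itself is lost with it.

Second, the localized induction equation has self-similar solutions which form a corner \cite{GRV}. Their curvature is not square integrable, whereas ours starts in $C_c^\infty$. For fourth-order Schr\"odinger equations with power nonlinearities, Boulenger and Lenzmann \cite{BL} proved blow-up by a virial argument, which on the whole space uses radial decay in dimension at least two.

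Third, self-similar profiles bifurcating from solitons are known for slightly mass-supercritical Schr\"odinger and Korteweg--de Vries equations \cite{KL,Koch,BMR}. We share with these works the plan of matching a soliton to an outgoing tail. There the small parameter is the distance to a critical exponent. Here the scaling is fixed, and the small parameter is the amplitude of the radiation emitted by a soliton whose frequency lies in the continuous spectrum. Such embedded solitons are studied in \cite{YMK,PY}. The idea that radiation promotes the collapse of a region of negative energy comes from the physics literature; see \cite{Kuz}. The passage from a profile to localized data through stability of finite codimension is also a known strategy; see \cite{Li} for the Schr\"odinger equation.

\section{Idea of the proof}
\label{section:idea}

This section is heuristic. For $\kappa=1/2$ and $\lambda=0$, \eqref{eq:4nls} has the soliton $2e^{it}\sech x$. When it is rescaled to width $\ell$, its energy is $-\frac43\ell^{-3}$. The linear waves $e^{i(t\pm x)}$ have the same frequency as the soliton, but integrability prevents it from exciting them. For $\kappa=1/2+\ep$ it emits them with an amplitude of order $|\ep|$. They carry away positive energy, so the energy of the soliton decreases and $\ell$ must shrink. By scale invariance the process continues at every scale. This leads to $\ell^3\ell_t=-b$ with $b$ of order $\ep^2$.

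To prove this, we solve the ordinary differential equation for an exactly self-similar solution with $\lambda=0$. We start from a curve which leaves a pole along a meridian, and add an outgoing wave of amplitude $\sqrt b$. A topological argument then makes the solution symmetric at the origin. It requires only that one real quantity attached to the meridian solution changes sign as $\kappa$ or the metric varies. The terms containing $\lambda$ become negligible at small scales, and we restore them by a stable manifold construction.

\section{The equation for the profile}
\label{section:profile}

\subsection{The Hasimoto transformation}

Let $N$ be a Riemann surface with Gaussian curvature $K$. Let $e$ be a unit vector field along $u$ with $\nabla_xe=0$, and identify $T_uN$ with $\CC$ by the frame $(e,Je)$. Denote the coordinates of $u_x$, $u_t$ and $\grad K$ by $q$, $p$ and $\Gamma$, and write $\nabla_te=-aJe$. The identities $\nabla_tu_x=\nabla_xu_t$ and $\nabla_x\nabla_te=\mathrm{Rm}(u_x,u_t)e$ become
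\begin{equation}
q_t=p_x+iaq,\qquad a_x=K\Im(\bar qp).
\label{eq:compat}
\end{equation}
The first variation of $E$ is
$$
\grad E=\nabla_x^3u_x+\mathrm{Rm}(\nabla_xu_x,u_x)u_x+\lambda\nabla_xu_x
+\kappa\nabla_x(K|u_x|^2u_x)-\frac\kappa4|u_x|^4\grad K.
$$
With $G=q_{xx}+\kappa K|q|^2q$ and $\sigma=\Im(\bar qq_x)$, equation \eqref{eq:flow} therefore says
\begin{equation}
p=i\Bigl\{G_x+iK\sigma q-\frac\kappa4|q|^4\Gamma+\lambda q_x\Bigr\}.
\label{eq:p}
\end{equation}
We normalize $e$ so that $a\to0$ as $x\to\infty$. If $K=1$, then $a=\mathcal A(q)+\frac\lambda2|q|^2$, where
$$
\mathcal A(q)=\Re(\bar qq_{xx})-\frac12|q_x|^2+\frac{3\kappa}{4}|q|^4,
\qquad \mathcal A(q)_x=\Re(\bar qG_x).
$$
Since $(G_x+i\sigma q)_x+\mathcal A(q)q=q_{xxxx}+\mathcal N(q)$ in this case, we recover \eqref{eq:4nls}.

\subsection{Profiles}

From now on $N$ is a two-sphere with metric
$$
g=d\vartheta^2+h(\vartheta)^2d\varphi^2,\qquad 0\leqslant\vartheta\leqslant L.
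$$
We assume that $h$ is smooth and positive on $(0,L)$, that $h=\sin\vartheta$ on $[0,\vartheta_0]$ for some $\vartheta_0\in(0,\pi/2)$, and that $h$ equals $\sin(L-\vartheta)$ or $L-\vartheta$ near $L$. We call $\{\vartheta<\vartheta_0\}$ the cap. Extend $h$ to an odd $2L$-periodic function, and put $\mu(\vartheta)=\int_0^\vartheta h$. The Hessian of $\mu$ is $h'g$. The curvature $K=-h''/h$ is a smooth function of $\mu$, which we extend to $\RR$ by constants.

For $b\geqslant0$ and $\omega>0$, consider the following system for complex functions $Q,G,P$ and real functions $M,\mu$ of $y$, in which $K=K(\mu)$ and $\sigma=\Im(\bar QQ')$:
\begin{equation}
\begin{aligned}
Q''&=G-\kappa K|Q|^2Q,\\
G'&=\Bigl(1+\frac{\kappa}{4\omega}K_\mu|Q|^4\Bigr)P-i(K\sigma+by)Q,\\
P'&=MQ,\qquad M'=-K\Re(\bar QP),\qquad \omega\mu'=\Re(\bar QP).
\end{aligned}
\label{eq:system}
\end{equation}
Call a solution \emph{geometric} if there is a curve $U$ in $N$ with a parallel frame such that $Q$ and $P$ are the coordinates of $U'$ and $\omega\grad\mu$, while $M=\omega h'(\vartheta(U))$ and $\mu=\mu(U)$. These quantities satisfy the last line of \eqref{eq:system} along any curve. Hence a solution is geometric as soon as $(P,M,\mu)$ has this form at one value of $y$.

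Using $\sigma'=\Im(\bar QG)$, we find $(\Im(\bar PG))'=M\sigma'-(K\sigma+by)\Re(\bar QP)$. This gives the flux identity
\begin{equation}
\mathcal J'=\omega b\mu,\qquad \mathcal J:=\Im(\bar PG)-\sigma M+\omega by\mu.
\label{eq:flux}
\end{equation}

In the cap we can work with the single equation
\begin{equation}
Q''''-Q+ib(yQ)'+\mathcal N(Q)=0.
\label{eq:scalar}
\end{equation}
Given a solution of \eqref{eq:scalar}, put
\begin{equation}
\begin{gathered}
G=Q''+\kappa|Q|^2Q,\qquad P=G'+i(\sigma+by)Q,\qquad M=1-\mathcal A(Q),\\
\omega=(|P|^2+M^2)^{1/2},\qquad \mu=1-M/\omega.
\end{gathered}
\label{eq:lift}
\end{equation}
Then $P'=MQ$ and $M'=-\Re(\bar QP)$, so $\omega$ is constant. Thus \eqref{eq:lift} is a geometric solution wherever $\mu<1-\cos\vartheta_0$.

A \emph{profile} is a geometric solution on $\RR$ with $b>0$ such that:
\begin{itemize}
\item $Q\in H^\infty$ is even and nonzero, and $P$ is odd;
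\item $Q^{(j)}(y)=O(|y|^{-1})$ for $0\leqslant j\leqslant3$;
\item $\vartheta(U)\leqslant\vartheta_0/2$ and $M=1-\mathcal A(Q)$ for large $|y|$.
\end{itemize}
In particular $U(0)$ is a pole. By substitution, a profile gives the following solution of \eqref{eq:compat}--\eqref{eq:p} with $\lambda=0$, where $\ell=(1-4bt)^{1/4}$ and $y=x/\ell$:
\begin{equation}
q_*=\ell^{-1-i/b}Q(y),\qquad p_*=\ell^{-4-i/b}(iP+byQ),\qquad a_*=\ell^{-4}(1-M).
\label{eq:selfsimilar}
\end{equation}
The corresponding map is $U(x/\ell)$ followed by a time-dependent rotation of $N$.

\subsection{Meridian solutions}

Let $b=0$ and $\omega=1$. We look for real solutions of \eqref{eq:system} of the form
$$
Q=R:=-\theta',\qquad P=-h(\theta),\qquad M=h'(\theta),\qquad \mu=\mu(\theta).
$$
In the cap the system becomes
\begin{equation}
\theta''''+\kappa(\theta'^3)'=\sin\theta.
\label{eq:theta}
\end{equation}
The characteristic roots at $\theta=0$ are $\pm1$ and $\pm i$. By a contraction argument, \eqref{eq:theta} has a unique solution $\theta=e^{-y}+O(e^{-3y})$ near $y=\infty$. It is smooth in $\kappa$, and the expansion can be differentiated in $y$ and $\kappa$.

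Multiply the second equation of \eqref{eq:system} by $R$ and integrate from infinity. This gives
\begin{equation}
RR''-\frac12R'^2+\frac{3\kappa}{4}KR^4=\mu(\theta).
\label{eq:integral}
\end{equation}
As is customary for such equations (see \cite{PT}), we take $\theta$ as the independent variable. For $r(\theta)=R^{3/2}$ we obtain
\begin{equation}
r''+\frac98\kappa Kr=\frac32\,\mu(\theta)\,r^{-5/3},\qquad
r\sim\theta^{3/2},\quad r'\sim\frac32\theta^{1/2}\quad(\theta\downarrow0).
\label{eq:r}
\end{equation}
The letter $r$ always denotes this particular solution.

Suppose that $r$ continues as a positive solution to $(0,nL]$, where $n$ is a positive integer. Reversing the computation, we obtain a solution of \eqref{eq:system} on $[0,\infty)$, translated so that $\theta(0)=nL$. We call it the \emph{meridian solution}. It satisfies
\begin{equation}
P(0)=0,\quad M(0)=\pm1,\quad R(0)>0,\quad R'(0)=-\tfrac23R(0)^{1/2}r'(nL).
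\label{eq:meridian0}
\end{equation}
For $n=1$ the continuation is always possible. Indeed,
\begin{equation}
\mathcal E=r'^2+r^2+\tfrac92\mu r^{-2/3}
\quad\text{satisfies}\quad
|\mathcal E'|\leqslant\Bigl(1+\tfrac98|\kappa K|+\frac h\mu\Bigr)\mathcal E
\quad\text{on }(0,L].
\label{eq:renergy}
\end{equation}

\section{Outgoing solutions}
\label{section:tail}

This section attaches an outgoing wave to a meridian solution. Let $\kappa$ range over a compact set. Let $R=-\theta'$, where $\theta$ ranges over a compact set of translates of the decaying solution of \eqref{eq:theta}. Let $A$ range over a closed disc in $\CC$. All constants are uniform in these parameters.

\begin{proposition}
\label{proposition:tail}
For every sufficiently large $y_0$ there is $b_0>0$ such that, for $0<b\leqslant b_0$, \eqref{eq:scalar} has a solution $Q=R+\sqrt b\,v\in H^\infty(y_0,\infty)$ with the following properties, where $0\leqslant j\leqslant3$.
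\begin{enumerate}
\item[(i)] $|v^{(j)}(y)|\leqslant C(1+by)^{-1}$ for $y\geqslant y_0$.
\item[(ii)] There is a real function $\Psi$ such that
$$
|v^{(j)}(y)-(-i)^jAe^{i\Psi(y)}|\leqslant C(\sqrt b+e^{-cy})
\qquad(y_0\leqslant y\leqslant b^{-1/2}).
$$
\item[(iii)] The values $v^{(j)}(y_0)$ are jointly continuous in all parameters up to $b=0$. At $b=0$ they are the Cauchy data of a solution $v_A$ of
$$
v''''-v+D\mathcal N(R)v=0.
$$
This solution is real-linear in $A$, and $v_A^{(j)}=(-i)^jAe^{-iy}+O(e^{-cy})$.
\end{enumerate}
\end{proposition}

\begin{proof}
The equation for $v$ is
\begin{equation}
v''''-v+ib(yv)'+f=0,\qquad
f=\frac{\mathcal N(R+\sqrt b\,v)-\mathcal N(R)}{\sqrt b}+i\sqrt b\,(yR)'.
\label{eq:v}
\end{equation}
We put $Y=by$ and denote $d/dY$ by a dot.

\smallskip\noindent\underline{Diagonalization.}
The polynomial $\Delta(k)=k^4-Yk-1$ has simple roots for all $Y\geqslant0$. Indeed, a double root would satisfy $4k^3=Y$ and $3k^4=-1$. It would then be real, which is impossible. By convexity there are exactly two real roots $k_1<0<k_2$. The others are $k_3$, with $\Im k_3>0$, and $k_4=\bar k_3$.

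We have $k_1(0)=-1$. As $Y\to\infty$, $k_1\sim-1/Y$, and the other roots are asymptotic to $Y^{1/3}$ times the cube roots of unity. With $\Delta_l=\Delta'(k_l)$ and $j\neq l$, it follows that
$$
|\Delta_l|\simeq\Y,\qquad |k_l-k_j|\simeq\Im k_3\simeq\Y^{1/3},\qquad \dot k_l=k_l/\Delta_l.
$$
Define $z\in\CC^4$ by $v^{(j)}=\sum_l(ik_l)^jz_l$ for $0\leqslant j\leqslant3$. Inverting the Vandermonde matrix by Lagrange interpolation, we rewrite \eqref{eq:v} as
$$
z_l'=ik_lz_l+b\sum_jB_{lj}z_j-\frac{if}{\Delta_l},
$$
where
$$
B_{ll}=\frac1{\Delta_l}-\frac{6k_l^3}{\Delta_l^2},\qquad
B_{lj}=\frac{k_l}{(k_l-k_j)\Delta_l}\quad(j\ne l).
$$
Here $B=O(\Y^{-1})$ and $\dot B=O(\Y^{-2})$. The entries $B_{11}$ and $B_{22}$ are real, with $B_{11}=-Y^{-1}+O(Y^{-2})$ and $B_{22}\sim-(3Y)^{-1}$. In particular
$$
g_1(Y):=\exp\int_0^YB_{11}\simeq\Y^{-1}.
$$

Put $\Theta_{ll}=0$ and $\Theta_{lj}=iB_{lj}/(k_l-k_j)$ for $j\ne l$. Then $\Theta=O(\Y^{-4/3})$ and $\dot\Theta=O(\Y^{-7/3})$. The substitution $z=g_1(I+b\Theta)w$ removes the off-diagonal part of $bB$ up to $O(b^2\Y^{-7/3})$. With $d_l=B_{ll}-B_{11}$, it gives
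\begin{equation}
w_l'=(ik_l+bd_l)w_l+H_l,\qquad H=bH^{(3)}(Y,w)+H^{(1)}(y)w+H^{(0)}(y,w).
\label{eq:w}
\end{equation}
The three parts of $H$ are as follows.
\begin{itemize}
\item $H^{(3)}$ comes from the cubic part of $\mathcal N$, with $\Theta$ omitted. It is cubic in $w,\bar w$, with coefficients $O(g_1^2\Y^{2/3}\Y^{-1})=O(\Y^{-7/3})$.
\item $H^{(1)}$ comes from $D\mathcal N(R)$. It is real-linear, with norm $O(e^{-y})$.
\item $H^{(0)}$ collects the remaining terms. For bounded $w$, both $H^{(0)}$ and its $w$-derivative are $O(\sqrt b\,e^{-y/2}+b^2\Y^{-7/3})$.
\end{itemize}
Let $\mathbf e_1=(1,0,0,0)$. The formula for $\mathcal N$ gives
$$
H_l^{(3)}(Y,w_1\mathbf e_1)=i\,n_l(Y)|w_1|^2w_1,\qquad
n_l=\Bigl(\kappa+\frac52\Bigr)\frac{g_1^2k_1^2}{\Delta_l}.
$$
Note that $n_1$ is real.

\smallskip\noindent\underline{The fixed point.}
The term $bH^{(3)}$ acts over a length $1/b$, so its total effect is not small. We absorb its resonant part in the phase by setting
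$$
w=w^0+\zeta,\qquad w^0=Ae^{i\Psi}\mathbf e_1,\qquad
\Psi'=k_1+b|A|^2n_1,\quad\Psi(0)=0.
$$
Let $\widetilde H=H(y,w^0+\zeta)-bH^{(3)}_1(Y,w^0)\mathbf e_1$ and $\mathcal U_l(y,s)=\exp\int_s^y(ik_l+bd_l)$. We solve
\begin{equation}
\begin{aligned}
\zeta_l(y)&=-\int_y^\infty\mathcal U_l(y,s)\widetilde H_l(s)\,ds\qquad(l=1,2,4),\\
\zeta_3(y)&=\int_{y_0}^y\mathcal U_3(y,s)\widetilde H_3(s)\,ds.
\end{aligned}
\label{eq:fixed}
\end{equation}
On these ranges $\mathcal U_1$ and $\mathcal U_2$ are bounded, because $d_1=0$ and $d_2>0$ for large $Y$. For small $b$, $\mathcal U_3$ and $\mathcal U_4$ are $O(e^{-c|y-s|})$.

At $\zeta=0$ the right-hand side of \eqref{eq:fixed} is $O(e^{-y_0}+\sqrt b)$. This is clear for the terms $H^{(1)}$ and $H^{(0)}$. The cubic term cancels for $l=1$ and contributes $O(b)$ for $l=3,4$. For $l=2$ it is an oscillatory integral whose phase has derivative $\Psi'-k_2\leqslant-c$. Its amplitude divided by this derivative has supremum and total variation $O(b)$. An integration by parts therefore bounds it by $Cb$.

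For a constant $\Lambda\geqslant1$, we use the norm
$$
\|\zeta\|=\sup_{y\geqslant y_0}\frac{|\zeta(y)|}{W(y)},\qquad W(y)=\exp\frac{\Lambda}{1+by}.
$$
On the ball $\|\zeta\|\leqslant e^{-\Lambda}$ we have $|\zeta|\leqslant1$. Moreover,
$$
\int_y^\infty b(1+bs)^{-2}W(s)\,ds\leqslant W(y)/\Lambda.
$$
Hence the Lipschitz constant of the right-hand side of \eqref{eq:fixed} on this ball is at most
$$
C\bigl\{\Lambda^{-1}+e^{\Lambda}(e^{-y_0}+\sqrt b)\bigr\}.
$$
Choose $\Lambda$ large, then $y_0$ large, and then $b_0$ small. The ball is then mapped into itself by a contraction, and \eqref{eq:fixed} has a unique solution in it.

\smallskip\noindent\underline{Proof of (i)--(iii).}
We have $|\widetilde H|\leqslant C(b\Y^{-7/3}+e^{-y/2})$, so \eqref{eq:fixed} gives $\zeta=O(\Y^{-4/3})$. Hence $z_1=O(\Y^{-1})$ and $z_l=O(\Y^{-7/3})$ for $l\geqslant2$. This proves (i) and also $v'=O(\Y^{-2})$. By \eqref{eq:v}, $v\in H^4(y_0,\infty)$.

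The estimates used for the contraction also give
$$
|\zeta(y)|\leqslant C(\sqrt b+e^{-cy})+C\int_y^\infty b(1+bs)^{-2}|\zeta(s)|\,ds.
$$
By the Gronwall inequality, $|\zeta|\leqslant C(\sqrt b+e^{-cy})$. Since $Y\leqslant\sqrt b$ for $y\leqslant b^{-1/2}$, (ii) follows. This bound also shows that the terms $H^{(3)}$ and $H^{(0)}$ contribute $O(\sqrt b)$ to \eqref{eq:fixed}.

Along a convergent sequence of parameters, the solutions $\zeta$ are bounded and locally equicontinuous. If the limit of $b$ is positive, every limit point solves \eqref{eq:fixed} by dominated convergence. If $b\to0$, every limit point solves \eqref{eq:fixed} with $k_l=k_l(0)$, $\Psi=-y$ and $\widetilde H=H^{(1)}w$. This equation is linear in $(A,\zeta)$. In both cases the limit is unique by the contraction property, which proves (iii).

\smallskip\noindent\underline{Higher regularity.}
Fix $b>0$, and suppose that $Q\in H^m(y_0,\infty)$ for some $m\geqslant4$. The function $yQ^{(j)}$ is bounded for $j\leqslant m/3$. For $j\leqslant3$ this is (i), and for larger $j$ it follows by differentiating \eqref{eq:scalar} $j-1$ times. Every monomial in the first $m-2$ derivatives of $\mathcal N(Q)$ has a factor of order at most $m/3$. Hence $y\mathcal N(Q)\in H^{m-2}(y_0,\infty)$.

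Let $Q_1$ be $Q$ multiplied by a smooth function which is supported in $(y_0,\infty)$ and equals $1$ for large $y$. Then $Q_1''''-Q_1+ib(yQ_1)'=f_1$ with $f_1,yf_1\in H^{m-2}$. For $|\xi|\geqslant2$, the function $\psi=\widehat{Q_1}-\widehat{f_1}/(\xi^4-1)$ satisfies
$$
(\xi^4-1)\psi-ib\xi\psi'=f_2:=ib\xi\bigl(\widehat{f_1}/(\xi^4-1)\bigr)',
\qquad |\xi|^{m+1}f_2\in L^2.
$$
The solutions of the homogeneous equation have constant modulus, and $\psi\in L^2$. Thus
$$
|\psi(\xi)|\leqslant b^{-1}\int_\xi^\infty|f_2(s)|\,\frac{ds}s\qquad(\xi\geqslant2),
$$
and similarly for $\xi\leqslant-2$. The Hardy inequality gives $|\xi|^{m+1}\psi\in L^2$, so $Q_1\in H^{m+1}$. Induction completes the proof.
\end{proof}

\section{Matching at the origin}
\label{section:matching}

The aim of this section is to prove the following two existence statements.

\begin{proposition}
\label{proposition:criterion}
Let $(\kappa_\nu,h_\nu)$ depend smoothly on $\nu$ in a compact interval $I$. Assume that $L$, $\vartheta_0$ and the form of $h_\nu$ near $L$ do not depend on $\nu$. Suppose that $r_\nu$ is positive on $(0,nL]$ for all $\nu\in I$, and that $r_\nu'(nL)$ has opposite signs at the endpoints of $I$. Then $(\kappa_\nu,h_\nu)$ admits a profile for some $\nu\in I$.
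\end{proposition}

\begin{proposition}
\label{proposition:integrable}
The unit sphere admits a profile for every $\kappa\ne1/2$ sufficiently close to $1/2$, with $b$ satisfying \eqref{eq:law}.
\end{proposition}

Both proofs use the following reduction. Let $R$ belong to a compact family of meridian solutions, and let $(A,\beta)$ range over a compact subset of $\CC\times\RR$. Apply Proposition~\ref{proposition:tail} to $R(\cdot+\sqrt b\,\beta)$, and define the other unknowns by \eqref{eq:lift}. Evaluating the constant $\omega$ at $y_b=b^{-1/2}$ gives $\omega=1+O(b)$. Thus $\mu=O(b+e^{-2y})$. For large $y_0$ and small $b$ we obtain a geometric solution on $[y_0,\infty)$ with $\vartheta(U)\leqslant\vartheta_0/2$.

Write $\Xi=(Q,Q',G,P,M,\mu)$, and let $\Xi_R$ be the meridian solution. By smooth dependence for \eqref{eq:system}, $\Xi$ extends to $[0,\infty)$. Uniformly on $[0,y_0]$ and in the parameters,
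\begin{equation}
\Xi=\Xi_R+\sqrt b\,(\Xi_A+\beta\,\Xi_R')+o(\sqrt b).
\label{eq:expansion}
\end{equation}
Here $\Xi_A=(v_A,v_A',G_A,P_A,\dots)$ is the solution determined by $v_A$ of the linearization of \eqref{eq:system} at $\Xi_R$, with $b=0$ and $\omega=1$. Define continuous real functions of the parameters by
$$
\Phi_1=\Re(\bar QQ')(0),\qquad \Phi_2+i\Phi_3=b^{-1/2}P(0),\qquad \Phi_4=b^{-1}\mathcal J(0).
$$

A common zero of $\Phi_1,\dots,\Phi_4$ gives a profile. Indeed, $P(0)=0$ implies $\mathcal J(0)=-\sigma(0)M(0)$. Since $M(0)\ne0$ and $Q(0)\ne0$, we get $\sigma(0)=0$ and then $Q'(0)=0$. Now \eqref{eq:system} is invariant under $(y,P)\mapsto(-y,-P)$, so the solution extends by reflection.

We compute the limit of $\Phi_4$. By Proposition~\ref{proposition:tail}(ii), at $y=y_b$ we have
$$
(Q,Q',G,P)=\sqrt b\,Ae^{i\Psi}(1,-i,-1,i)+O(b),\qquad M=1+O(b),\qquad \mu=O(b).
$$
Hence $\mathcal J(y_b)=2b|A|^2+o(b)$. On $[y_0,y_b]$, \eqref{eq:lift} and \eqref{eq:integral} give
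$$
\omega\mu=\omega-1+\mathcal A(Q)=\mu(\theta)+O(b+\sqrt b\,e^{-y}).
$$
Integrating \eqref{eq:flux} over $[0,y_b]$, we obtain
\begin{equation}
\Phi_4=2|A|^2-\int_0^\infty\mu(\theta(y))\,dy+o(1).
\label{eq:balance}
\end{equation}
The integral is positive.

\begin{proof}[Proof of Proposition~\ref{proposition:criterion}]
We first show that the real-linear form $A\mapsto\Im P_A(0)$ is nonzero for every $\nu$. Since $\Xi_R$ is real, the imaginary parts $(\eta,\eta',\eta_G,\eta_P)$ of the linearized variables satisfy a closed linear system of dimension four. By \eqref{eq:flux}, the quantity
$$
P_R\,\eta_G-G_R\,\eta_P-M_R(R\eta'-R'\eta)
$$
is constant. It vanishes for bounded solutions, because $R$, $R'$, $G_R$ and $P_R$ tend to zero. By \eqref{eq:meridian0}, a bounded solution with $\eta_P(0)=0$ also satisfies $(R\eta'-R'\eta)(0)=0$. Such solutions therefore form a space of dimension at most two.

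The solution $\eta=R$, which comes from phase rotation, belongs to this space. If the form vanished, so would the solutions $\Im v_1\sim-\sin y$ and $\Im v_i\sim\cos y$. These three solutions are independent, a contradiction.

We can thus choose continuous functions $\chi_\nu$ and $c_\nu>0$ on $I$ such that
$$
\Im P_A(0)=c_\nu\,\rho\sin\chi\qquad\text{for}\quad A=\rho e^{i(\chi_\nu+\chi)}.
$$
Choose $0<\rho_-<\rho_+$ with $2\rho_-^2<\int_0^\infty\mu(\theta)\,dy<2\rho_+^2$ for all $\nu$, and consider the box
$$
(\nu,\beta,\chi,\rho)\in I\times[-\beta_0,\beta_0]\times[-\pi/2,\pi/2]\times[\rho_-,\rho_+].
$$
By \eqref{eq:expansion}, uniformly as $b\to0$,
$$
\Phi_1\to R(0)R'(0),\qquad \Phi_2\to\Re P_A(0)+\beta M_R(0)R(0),\qquad \Phi_3\to c_\nu\rho\sin\chi.
$$
Fix $\beta_0$ large and then $b$ small. By \eqref{eq:meridian0} and \eqref{eq:balance}, each $\Phi_j$ has opposite signs on the two faces of the box belonging to the $j$-th variable. The Poincar\'e--Miranda theorem gives a common zero.
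\end{proof}

\begin{proof}[Proof of Proposition~\ref{proposition:integrable}]
We take $n=1$ and $L=\pi$, and write $S=\sech y$. For $\kappa=1/2$ the meridian solution is
$$
\theta=4\arctan e^{-y},\qquad R=2S,\qquad \cos\theta=1-2S^2,\qquad \int_0^\infty\mu(\theta)\,dy=2.
$$
The linearization of \eqref{eq:theta} at this solution is
$$
\mathcal T\phi=\phi''''+6(S^2\phi')'-(1-2S^2)\phi.
$$
By substitution, $\mathcal TS=0$ and $\mathcal T(e^{\pm iy}\tanh y)=0$. A fourth solution grows like $e^y$.

For $\kappa=1/2$ and $b=0$ we have $P=Q'''+\frac32|Q|^2Q'$. Linearizing $P'=MQ$, we see that the imaginary part of $v=v_A+\beta R'$ satisfies $\mathcal T\Im v=0$. The bounded real solutions of the linearized equation form a space of dimension three. They are therefore the functions $-\phi'$ with $\phi$ bounded and $\mathcal T\phi=0$. Since $v\sim Ae^{-iy}$, we obtain
$$
\Re v=-\bigl(\Im(Ae^{-iy})\tanh y+\beta_1S\bigr)',\qquad
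\Im v=\Im(Ae^{-iy})\tanh y+\beta_2S
$$
with constants $\beta_1$ and $\beta_2$. Here $\beta_1+2\beta$ is a linear function of $A$, so we may use $\beta_1$ as a parameter in place of $\beta$. With $A=A_1+iA_2$, evaluation at $y=0$ gives
\begin{equation}
\Re v'(0)=2A_1+\beta_1,\qquad v'''(0)+6v'(0)=\beta_1+iA_2.
\label{eq:values}
\end{equation}
The second expression is the linearization of $P(0)$.

Next let $\psi=\p_\kappa\theta|_{\kappa=1/2}$. It decays exponentially, $\psi(0)=0$, and
$$
\mathcal T\psi=(R^3)'=-24S^3\tanh y.
$$
Multiply by $\cos y\tanh y$ and integrate by parts over $(0,\infty)$. Only one boundary term remains, and
$$
\psi''(0)=-24\int_0^\infty(S^3-S^5)\cos y\,dy.
$$
Put $c_*=\pi/\cosh(\pi/2)=\int_{\RR}S\cos y\,dy$. From $S''=S-2S^3$ and $(S^3)''=9S^3-12S^5$ we get $\int_\RR S^3\cos y\,dy=c_*$ and $\int_\RR S^5\cos y\,dy=\frac56c_*$. Therefore $\psi''(0)=-2c_*$. For $\kappa=1/2+\ep$ this means
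\begin{equation}
R'(0)=2c_*\ep+O(\ep^2).
\label{eq:golden}
\end{equation}

Set $\sqrt b=\tau|\ep|$ with $\tau$ near $c_*$. By \eqref{eq:expansion}--\eqref{eq:golden}, as $\ep\to\pm0$ the map $(b^{-1/2}\Phi_1,\Phi_2,\Phi_3,\Phi_4)$ converges locally uniformly to
$$
(\tau,\beta_1,A)\longmapsto
\Bigl(\pm\frac{4c_*}{\tau}+4A_1+2\beta_1,\ \ \beta_1,\ \ A_2,\ \ 2|A|^2-2\Bigr).
$$
This map has a nondegenerate zero at $(c_*,0,\mp1)$. By the Brouwer degree, $\Phi_1,\dots,\Phi_4$ have a common zero for every small $\ep\ne0$, with $\tau\to c_*$ as $\ep\to0$.
\end{proof}

\section{From a profile to blow-up solutions}
\label{section:blowup}

This section restores the terms containing $\lambda$ and localizes the initial data.

\begin{proposition}
\label{proposition:blowup}
If $(N,\kappa)$ admits a profile, then \textup{(B)} holds with the same $b$ and $Q$.
\end{proposition}

\begin{proof}
\underline{A closed equation for $q$.}
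On the unit sphere this is \eqref{eq:4nls}. In general, choose $y_1$ such that $\vartheta(U(y))\leqslant\vartheta_0/2$ for $|y|\geqslant y_1$. Let $\mathcal O$ be a small ball around $Q$ in the even subspace of $L^2$.

For $q\in\mathcal O$, let $u_q$ be the curve which starts at the pole $U(0)$ and has velocity $q$ in a parallel frame. It lies in the cap for $y_1\leqslant|x|\leqslant3y_1$. We regard the cap as a subset of $\Sp$, and for $|x|\geqslant2y_1$ we continue $u_q$ on $\Sp$ instead of $N$. The last step of the proof shows that this modification has no effect on our solutions.

Along the modified curve, $K$ is even and $\Gamma$ is odd. Both $K-1$ and $\Gamma$ vanish for $|x|\geqslant y_1$. Define $p$ by \eqref{eq:p}, and put $a=-\int_x^\infty K\Im(\bar qp)\,dx$. Then $p$ is odd and $a$ is even. The equation $q_t=p_x+iaq$ takes the form
\begin{equation}
q_t=i(\p_x^4+\lambda\p_x^2)q+\mathcal F_0(q)+\lambda\mathcal F_1(q).
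\label{eq:closed}
\end{equation}
It differs from \eqref{eq:4nls} by terms $\widetilde{\mathcal F}_0+\lambda\widetilde{\mathcal F}_1$ which are supported in $[-y_1,y_1]$ and depend only on the restriction of $q$ to this interval.

The construction does not depend on the initial frame, by rotational symmetry, and it commutes with phase rotations. It also commutes with dilations close to the identity, since the cutting point $2y_1$ can be moved within $[y_1,3y_1]$. The function $q_*$ in \eqref{eq:selfsimilar} solves \eqref{eq:closed} with $\lambda=0$ for small $t$.

\smallskip\noindent\underline{Estimates on a short time interval.}
Let $|\lambda|\leqslant1$. Let $X^{s,\varsigma}$ be the space with norm
$$
\bigl\|\langle\xi\rangle^s\langle\tau-\xi^4+\lambda\xi^2\rangle^{\varsigma}\,\widehat f(\tau,\xi)\bigr\|_{L^2}.
$$
Denote by $X^s$ and $Z^s$ the restrictions of $X^{s,11/20}$ and $X^{s,-2/5}$ to $[0,\delta]$, where $\delta\leqslant1$. The free evolution maps $H^s$ to $X^s\subset C([0,\delta];H^s)$. The Duhamel operator maps $Z^s$ to $X^s$ with norm $O(\delta^{1/20})$; see \cite[Lemma~2.1]{GTV}. Uniformly in $\lambda$ and $\delta$, we also have
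\begin{align}
\|f\|_{L^\infty_xL^2_t}&\leqslant C\|f\|_{X^{-3/2}},
\label{eq:lin1}\\
\|f\|_{Z^1}&\leqslant C\|f\|_{L^{6/5}_xL^2_t},
\label{eq:lin2}\\
\|f\|_{L^k_xL^\infty_t}&\leqslant C\|f\|_{X^{11/5}}\qquad(2\leqslant k\leqslant\infty).
\label{eq:lin3}
\end{align}
Estimate \eqref{eq:lin1} is the local smoothing effect \cite{KPV}. For free solutions with $|\xi|\geqslant2$ it follows from the change of variable $\tau=\xi^4-\lambda\xi^2$ and the Plancherel theorem. It passes to $X^{-3/2}$ because $11/20>1/2$, and low frequencies are covered by the Sobolev embedding. Interpolation with $X^{0,0}=L^2$ gives $X^{-1,11/30}\subset L^6_xL^2_t$, and duality gives \eqref{eq:lin2}. Finally, \eqref{eq:lin3} follows from $X^{11/5,11/20}\subset L^2_xH^{11/20}_t\cap L^\infty$.

Let $m\geqslant10$ be an integer. We claim that $\mathcal F_j:X^{m-1/2}\to Z^m$ is of class $C^2$ on functions with values in $\mathcal O$, with uniform bounds on bounded sets, and that
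\begin{equation}
\|\mathcal F_j(q)\|_{Z^m}\leqslant C(\|q\|_{X^{m-3/2}})\,(1+\|q\|_{X^{m-1/2}}).
\label{eq:tame}
\end{equation}

Consider first a monomial in at most $m$ derivatives of the nonlinearity of \eqref{eq:4nls}. All factors but the highest have order at most $(m+2)/2$. By \eqref{eq:lin3}, their $L^k_xL^\infty_t$ norms are controlled by the norm of $X^{m-3/2}$. If the highest factor has order at most $m+1$, then \eqref{eq:lin1} bounds the product in $L^2_{t,x}\subset Z^0$. Otherwise the monomial is
$$
f_1f_2\,\p_x^{m+2}f_3=\p_x(f_1f_2\,\p_x^{m+1}f_3)-(f_1f_2)_x\,\p_x^{m+1}f_3,
$$
where each $f_j$ is $q$ or $\bar q$. The last term has just been treated. For the first we use \eqref{eq:lin2}, \eqref{eq:lin1}, and \eqref{eq:lin3} with $k=12/5$. These estimates are multilinear, so the claim holds for the polynomial part.

The terms $\widetilde{\mathcal F}_j$ are polynomial in $q,q_x,q_{xx}$ and their conjugates, in smooth functions of the frame of $u_q$, and in one primitive of a similar expression of order three. The frame solves an ordinary differential equation which is linear in $q$, so it depends smoothly on $q$. Differentiate $\widetilde{\mathcal F}_j$, or its first or second variation, at most $m-1$ times. Each resulting term has total order at most $m+1$, so at most one factor has order greater than $(m+1)/2$. We estimate the highest factor in $L^2((0,\delta)\times(-y_1,y_1))$ by \eqref{eq:lin1}, and the others in $L^\infty$. This bounds $\widetilde{\mathcal F}_j$ and its variations in $L^2_tH^{m-1}_x$. Their support is compact, so \eqref{eq:lin2} proves the claim.

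\smallskip\noindent\underline{The rescaled time-$\delta$ map.}
Let $\mathcal H$ be the even subspace of $H^{23/2}$. The functions $q_*$ and $\p_tq_*$ are continuous in $t$ with values in $H^\infty$, so $q_*$ is bounded in each $X^s$ uniformly in $\lambda$. Fix $\delta$ small. We apply the contraction principle to $v=q-q_*$, with $m=12$.

For small $\eta$, if $\|v_0\|_{\mathcal H}\leqslant\eta$ and $|\lambda|\leqslant\eta$, we obtain a solution of \eqref{eq:closed} on $[0,\delta]$ with $q(0)=Q+v_0$. By \eqref{eq:tame} and induction on $m$, data in $H^\infty$ give solutions in $C([0,\delta];H^\infty)$. The $C^2$ bounds give
$$
v(\delta)=e^{i\delta(\p_x^4+\lambda\p_x^2)}v_0+\mathcal C_\lambda v_0+\widetilde{\mathcal E}_\lambda(v_0).
$$
Here $\widetilde{\mathcal E}_\lambda(0)=O(|\lambda|)$, and $\widetilde{\mathcal E}_\lambda$ has Lipschitz constant $O(\eta)$. The term $\mathcal C_\lambda v_0$ is the Duhamel part, at time $\delta$, of the solution of
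$$
z_t=i(\p_x^4+\lambda\p_x^2)z+D\mathcal F_0(q_*)z,\qquad z(0)=v_0.
$$
The operators $\mathcal C_\lambda:\mathcal H\to H^{12}$ are uniformly bounded. We need two further properties.

First, $\mathcal C_\lambda\to\mathcal C_0$ in the operator norm of $\mathcal H$. The difference of the solutions $z$ for $\lambda$ and for $0$ solves the same linear equation with the source $i\lambda z_{xx}$. The estimates with $m=10$ show that $\mathcal C_\lambda-\mathcal C_0=O(|\lambda|)$ as a map from $\mathcal H$ to $H^{19/2}$. By interpolation it is $O(|\lambda|^{1/5})$ on $\mathcal H$.

Second, $\mathcal C_0$ is compact. If $v_0$ tends weakly to zero in $\mathcal H$, so does $z(t)$ for each $t$. The operator $D\mathcal F_0(q_*(t)):\mathcal H\to L^2$ is compact, because the coefficients of its differential part vanish at infinity and the rest involves only $[-y_1,y_1]$. By dominated convergence $\mathcal C_0v_0\to0$ in $L^2$. The bound in $H^{12}$ then gives convergence in $\mathcal H$.

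Put $\ell_1=(1-4b\delta)^{1/4}<1$ and $\mathcal Df(y)=\ell_1^{1+i/b}f(\ell_1y)$. Then $\mathcal Dq_*(\delta)=Q$, and $\|\mathcal D\|\leqslant\ell_1^{1/2}$ on $\mathcal H$. Rescaling by $\mathcal D$, with time multiplied by $\ell_1^4$, replaces $\lambda$ by $\ell_1^2\lambda$. Continuing the solution therefore amounts to iterating the map
$$
\mathcal R_\lambda(v_0):=\mathcal Dv(\delta)=\mathcal S_\lambda v_0+\mathcal Cv_0+\mathcal E_\lambda(v_0)
$$
with the parameters $\lambda,\ell_1^2\lambda,\ell_1^4\lambda,\dots$. Here $\mathcal S_\lambda=\mathcal De^{i\delta(\p_x^4+\lambda\p_x^2)}$ has norm at most $\ell_1^{1/2}$, and $\mathcal C=\mathcal D\mathcal C_0$ is compact. Moreover $\mathcal E_\lambda(0)=O(|\lambda|)$, and $\mathcal E_\lambda$ has Lipschitz constant $O(\eta^{1/5})$.

\smallskip\noindent\underline{The stable manifold.}
The operator $\mathcal L=\mathcal S_0+\mathcal C$ has essential spectral radius at most $\ell_1^{1/2}$. Choose $\rho\in(\ell_1^{1/2},1)$ such that the complexification of $\mathcal L$ has no spectrum on $|z|=\rho$. The spectral projection $\Pi$ for $|z|>\rho$ is real and has finite rank, and
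\begin{equation}
\|(\mathcal L/\rho)^j(I-\Pi)\|+\|(\mathcal L/\rho)^{-j}\Pi\|\leqslant Ce^{-cj}\qquad(j\geqslant0).
\label{eq:dichotomy}
\end{equation}
By density, there is a finite-dimensional space $\mathcal V$ of even functions in $C_c^\infty$ which $\Pi$ maps isomorphically onto $\Pi\mathcal H$.

Since $\mathcal S_\lambda$ is not norm-continuous in $\lambda$, we group $d$ steps together. Expand the product of $d$ consecutive operators $\mathcal S_{\ell_1^{2j}\lambda}+\mathcal C$. Every term containing $\mathcal C$ converges in norm as $\lambda\to0$, because $\mathcal S_\lambda$ and its adjoint converge strongly. The one remaining term has norm at most $\ell_1^{d/2}$. Hence, if $\eta$ is small depending on $d$, the composition of $d$ steps is $\mathcal L^d+\mathcal E^{(d)}_\lambda$ with
$$
\|\mathcal E^{(d)}_\lambda(0)\|_{\mathcal H}\leqslant C_d|\lambda|,\qquad
\operatorname{Lip}\mathcal E^{(d)}_\lambda\leqslant3\ell_1^{d/2}.
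$$

Let $\mathcal M=(\mathcal L/\rho)^d$. Given $w\in\mathcal H$ and a bounded sequence $(e_j)$ in $\mathcal H$, consider
$$
x_0=w+f,\quad f\in\mathcal V,\qquad x_{j+1}=\mathcal Mx_j+e_j\quad(j\geqslant0).
$$
This problem has exactly one bounded solution. Indeed, boundedness forces
$$
\Pi x_j=-\sum_{k\geqslant j}\mathcal M^{j-k-1}\Pi e_k.
$$
This determines $f$, and $(I-\Pi)x_j$ is found by forward iteration. By \eqref{eq:dichotomy},
$$
\|f\|+\sup_j\|x_j\|\leqslant C_0\bigl(\|w\|+\sup_j\|e_j\|\bigr),
$$
where $C_0$ does not depend on $d$.

The sequence $v_{dj}=\rho^{dj}x_j$ is an orbit of our iteration if and only if
$$
e_j=\rho^{-d(j+1)}\,\mathcal E^{(d)}_{\ell_1^{2dj}\lambda}(\rho^{dj}x_j).
$$
The right-hand side has Lipschitz constant at most $3(\ell_1^{1/2}/\rho)^d$ in $x_j$. At $x_j=0$ it is $O(|\lambda|)$ uniformly in $j$, since $\ell_1^2<\rho$. Fix $d$ with $3C_0(\ell_1^{1/2}/\rho)^d\leqslant1/2$. The contraction principle then gives an orbit whenever $\eta_1:=\|w\|_{\mathcal H}+|\lambda|$ is small.

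The time steps add up to $\delta/(1-\ell_1^4)=1/(4b)$. We have thus found $f\in\mathcal V$ with $\|f\|_{\mathcal H}\leqslant C\eta_1$, and a solution on $[0,1/(4b))$ with $q(0)=Q+w+f$, such that
\begin{equation}
\|\ell^{1+i/b}q(t,\ell\,\cdot\,)-Q\|_{\mathcal H}\leqslant C\eta_1\ell^{\,c},\qquad \ell=(1-4bt)^{1/4}.
\label{eq:convergence}
\end{equation}

Let $\chi$ be a smooth function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. We choose $w$ so that $Q+w=\chi(|x|-y_3)Q$, with $y_3$ large. Then $w$ is small, $q(0)\in C_c^\infty$, and $q$ is continuous with values in $H^\infty$.

\smallskip\noindent\underline{Recovery of the map.}
Put $u(t,0)=U(0)$, and rotate the frame at this point according to $\nabla_te=-a(t,0)Je$. Let $u(t,\cdot)$ be the modified curve with this initial frame and velocity $q(t,\cdot)$. The coordinate of $u_t$ and the connection coefficient of the frame satisfy \eqref{eq:compat}. So do the functions $p$ and $a$ defined from $q$. Now \eqref{eq:compat} is a linear ordinary differential equation in $x$ for this pair, and both pairs equal $(0,a(t,0))$ at $x=0$. They therefore coincide, and $u$ satisfies \eqref{eq:p}.

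It remains to show that $u$ stays in the cap for $x\geqslant y_1\ell$, where the modification was made. Let $y_2>y_1$. By \eqref{eq:convergence} and the decay of $Q$,
$$
|u_t|=|p|\leqslant C\ell^{-4}\bigl(\ell/x+\eta_1\ell^{\,c}\bigr)\qquad(x\geqslant y_2\ell).
$$
Since $dt=-b^{-1}\ell^3d\ell$, the point $u(t,x)$ travels a distance at most $C(1/y_2+\eta_1)$ during all the times at which $x\geqslant y_2\ell$. Fix $y_2$ so that this is less than $\vartheta_0/3$ for small $\eta_1$.

It now suffices to show $\vartheta(u)\leqslant2\vartheta_0/3$ in two regions: for $y_1\ell\leqslant x\leqslant y_2\ell$, and for $t=0$, $x\geqslant y_1$. In the first region this follows from \eqref{eq:convergence} when $\eta_1$ is small. In the second, the supports of the functions in $\mathcal V$ lie in a fixed interval, on which $u(0,\cdot)$ is close to $U$. From there up to $x=y_3$, the curve $u(0,\cdot)$ is the image of $U$ under a rotation of $\Sp$ close to the identity. The rest of the curve has length $O(1/y_3)$. This proves the bound, so $u$ solves \eqref{eq:flow} on $N$.

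We have proved (B) for small $|\lambda|$. The substitution $u(s^4t,sx)$ multiplies $\lambda$ by $s^2$. After a constant rotation of the frame, it gives (B) for every $\lambda$.
\end{proof}

\section{Proof of Theorems~\ref{theorem:sphere} and \ref{theorem:surface}}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theorem:sphere}]
Part (i) follows from Propositions~\ref{proposition:integrable} and \ref{proposition:blowup}.

For (ii), put $\Omega=(9\kappa/8)^{1/2}$. Equation \eqref{eq:r} reads
$$
r''=\tfrac32(1-\cos\theta)r^{-5/3}-\Omega^2r.
$$
For $\kappa=0$ the solution is convex, with $r'>0$ on $(0,\infty)$. Hence there is $c_0>0$ such that $r'(\pi)\geqslant c_0$ for $0<\kappa\leqslant\kappa_1$, where $\kappa_1$ is any sufficiently small number. We may also assume that $\Omega\leqslant1$, and that
\begin{equation}
r\geqslant\frac{c_0}{2\Omega}\quad\text{implies}\quad r''\leqslant-\frac12\Omega^2r.
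\label{eq:concave}
\end{equation}

As long as $r'\geqslant0$, the quantity $r'^2+\Omega^2r^2$ is nondecreasing, and so it is at least $c_0^2$ for $\theta\geqslant\pi$. Thus $r'\geqslant c_0/2$ until $r$ reaches $c_0/(2\Omega)$. After that, \eqref{eq:concave} forces $r'$ to have a first zero $\theta_*(\kappa)>\pi$, at which $r\geqslant c_0/\Omega$. This zero is simple, so $\theta_*$ is continuous. By continuous dependence, $\theta_*\to\infty$ as $\kappa\downarrow0$.

Since $r''\geqslant-\Omega^2r$, we have $r\geqslant r(\theta_*)/2$ on $[\theta_*,\theta_*+1]$. By \eqref{eq:concave}, $r'<0$ on $(\theta_*,\theta_*+1]$.

Choose $n$ with $n\pi-1>\theta_*(\kappa_1)$. There is a compact interval $I\subset(0,\kappa_1)$ on which $|\theta_*-n\pi|\leqslant1$, with $\theta_*=n\pi+1$ at one endpoint and $\theta_*=n\pi-1$ at the other. For $\kappa\in I$ the solution $r$ is positive on $(0,n\pi]$, and $r'(n\pi)$ has opposite signs at the endpoints. Propositions~\ref{proposition:criterion} and \ref{proposition:blowup} give (B) for some $\kappa\in I$. Since $\kappa_1$ is arbitrarily small, (ii) follows.
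\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:surface}]
\underline{Necessity.}
Suppose that $\kappa K\leqslant0$ on $N$, and take $\lambda<0$. Then the conserved energy $E$ bounds $\|u_x\|_{L^2}$, so (B) fails. This proves both ``only if'' statements.

\smallskip\noindent\underline{Concentrating curvature near a pole.}
Let $\kappa\ne0$. Let $h_0$ be as in Section~\ref{section:profile}, with curvature $K_0$ and with solution $r_0$ of \eqref{eq:r}. After decreasing $\vartheta_0$, we can choose a smooth function $\chi$ which equals $0$ on $[0,\vartheta_0]$ and $1$ near $L$, such that $K_0=1$ on the support of $\chi'$. Let $\psi$ be smooth and concave on $[0,\infty)$, zero on $[0,1]$ and affine on $[2,\infty)$, with $-\int_1^2\psi''(s)s^{-1}ds=1$. For bounded $\nu$ and small $\delta>0$, put
$$
h_\nu(\vartheta)=h_0(\vartheta)+\nu\delta^2\chi(\vartheta)\,\psi\Bigl(\frac{L-\vartheta}{\delta}\Bigr).
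$$
Then $h_\nu=h_0$ near both poles, $h_\nu=(1+O(\delta))h_0$, and
\begin{equation}
-h_\nu''=-h_0''-\nu\psi''\Bigl(\frac{L-\vartheta}{\delta}\Bigr)+O(\delta)\mathbf 1_{\operatorname{supp}\chi'}.
\label{eq:bump}
\end{equation}
Thus $K_\nu-K_0$ is the sum of a term $O(\delta)$ and a term of one sign, supported in $[L-2\delta,L-\delta]$, whose integral tends to $\nu$.

By \eqref{eq:renergy}, the functions $r_\nu$, $1/r_\nu$ and $r_\nu'$ are bounded on $[\vartheta_0,L]$ uniformly in $\delta$. On $[\vartheta_0,L-2\delta]$ we have $r_\nu-r_0=O(\delta)$ in $C^1$. Integrating \eqref{eq:r} over the remaining interval gives
\begin{equation}
r_\nu'(L)\longrightarrow r_0'(L)-\frac98\,\kappa\nu\,r_0(L)\qquad(\delta\to0).
\label{eq:kick}
\end{equation}

For (i), take $h_0=\sin\vartheta$ and $I=[-\nu_0,\nu_0]$ with $\nu_0$ large. For small $\delta$, \eqref{eq:kick} shows that $r_\nu'(L)$ has opposite signs at the endpoints of $I$. Propositions~\ref{proposition:criterion} and \ref{proposition:blowup} give (B) for one of the metrics $h_\nu$. This metric differs from the round one by $O(\delta)$ in $C^0$.

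For (ii), let $\kappa>0$. It suffices to find a concave $h_0$ with $r_0'(L)>0$. The same argument then applies with $I=[0,\nu_0]$, and \eqref{eq:bump} shows that $K_\nu\geqslant0$ for small $\delta$.

\smallskip\noindent\underline{A convex surface with $r_0'(L)>0$.}
We close a small spherical cap by a flat disc. For small $\vartheta_1>0$, round off the corner of $\min\{\sin\vartheta,L-\vartheta\}$ to obtain a smooth concave function $h_0$ with
$$
h_0=\sin\vartheta\ \text{ on }[0,\vartheta_1],\qquad
h_0=L-\vartheta\ \text{ on }[\vartheta_1+\vartheta_1^2,L],\qquad
L=2\vartheta_1+O(\vartheta_1^2).
$$
Suppose that $r_0'(L)\leqslant0$ along a sequence $\vartheta_1\to0$.

The function $\rho(s)=\vartheta_1^{-3/2}r_0(\vartheta_1s)$ satisfies \eqref{eq:r} with $K$ and $\mu$ replaced by $\vartheta_1^2K_0$ and $\vartheta_1^{-2}\mu$. The rescaled curvature has bounded integral in $s$, and $(\rho(1),\rho'(1))\to(1,3/2)$. By \eqref{eq:renergy}, $\rho$, $1/\rho$ and $\rho'$ are bounded for $1\leqslant s\leqslant L/\vartheta_1$. On the flat part, $\vartheta_1^{-2}\mu\geqslant1/2-o(1)$. A subsequence therefore converges to a positive function $\rho\in C^2[1,2]$ with
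$$
\rho(1)=1,\qquad \rho''\geqslant\tfrac34\rho^{-5/3},\qquad \rho'(2)\leqslant0.
$$
This function decreases to a value $\rho_2=\rho(2)\in(0,1)$, and $\rho'^2\geqslant\frac94(\rho_2^{-2/3}-\rho^{-2/3})$.

The function $\rho\mapsto\rho_2^{-2/3}-\rho^{-2/3}$ is concave, so it lies above its chord on $[\rho_2,1]$. Put $z=\rho_2^{2/3}$, and note that $1-\rho_2<\frac32(1-z)$. We obtain
$$
1\leqslant\frac23\int_{\rho_2}^1\frac{d\rho}{(\rho_2^{-2/3}-\rho^{-2/3})^{1/2}}
\leqslant\frac43\,\frac{1-\rho_2}{(z^{-1}-1)^{1/2}}
<2\sqrt{z(1-z)}\leqslant1.
$$
This contradiction shows that $r_0'(L)>0$ for small $\vartheta_1$, and completes the proof.
\end{proof}

\end{document}
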